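\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OR}{\mathcal{OR}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\aug}{\mathfrak{a}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\KQ}{\widehat{\K Q}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lfix}{lfix}
\DeclareMathOperator{\rfix}{rfix}
\DeclareMathOperator{\Ext}{Ext}
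\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Rel}{Rel}

\begin{document}

\title[Relations and radical filtration for $\JJ$-trivial monoids]
{On the relations and the radical filtration of algebras of finite
$\JJ$-trivial monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denton, Hivert, Schilling and Thi\'ery showed that the Cartan matrix
and the quiver of the algebra of a finite $\JJ$-trivial monoid $M$ are
obtained by counting elements of $M$. We extend their theorem from the
quiver to the algebra itself. We give an explicit presentation by quiver
and minimal relations, which is read off the multiplication table and is
valid over every commutative ring. The relations are counted by
connected components of categories of factorizations.

We then determine how much of the radical filtration is combinatorial.
The layer $\rad^2/\rad^3$ is counted by equivalence classes of elements
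of $M$. Over the integers, the layers from $\rad^3/\rad^4$ on can have
any prescribed torsion, even if $M$ is generated by idempotents. Hence
the statistic describing this filtration that these authors asked for
does not exist in general.

We also lower the cost of computing the quiver from $O(n^2)$ to $O(nm)$,
for $n$ elements and $m$ generators, and prove their conjecture on
orthogonal idempotents for order preserving regressive functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Norton's description of the simple and projective modules of the
$0$-Hecke algebra~\cite{Norton} is combinatorial, and so is the later
computation of its quiver~\cite{DHT,Fayers}. Denton, Hivert, Schilling
and Thi\'ery~\cite{DHST} traced this back to a single property: the
$0$-Hecke algebra is the algebra of a \emph{$\JJ$-trivial} monoid, that
is, of a monoid in which distinct elements generate distinct two-sided
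ideals. Their main result, recalled as Theorem~\ref{theorem.dhst} below,
gives the Cartan matrix and the quiver of any finite $\JJ$-trivial
monoid $M$ by counting elements of $M$, independently of the ground
field $\K$.

This result has since been carried over to larger classes of monoids.
Berg, Bergeron, Bhargava and Saliola~\cite{BBBS} constructed orthogonal
idempotents for $\RR$-trivial monoids. Margolis and Steinberg~\cite{MS}
computed the Cartan matrix of these monoids and the quiver of
rectangular monoids; see also~\cite{MS2}. The strongest structural
result we know of is a recent theorem of Steinberg~\cite{Steinberg}: the
ring $\ZZ M$ of an $\RR$-trivial monoid is the quotient of the integral
path algebra of its quiver by an admissible ideal. That ideal is
obtained as a kernel, which leaves open what the relations are and how
many of them are needed.

Our first goal is to answer both questions for all finite $\JJ$-trivial
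monoids. To idempotents $e,f$ and an element
$x\in eMf\setminus\{e,f\}$ we attach a finite category whose objects are
the non-trivial factorizations of $x$. The theorem of~\cite{DHST} says
that $x$ gives an arrow when this category is empty. We show that when
it has $c\geq 1$ connected components, $x$ gives exactly $c-1$ minimal
relations (Theorem~\ref{theorem.presentation}). Both the relations and
the isomorphism with $\K M$ are written down by a recursion with integer
coefficients which uses only the multiplication table. In particular the
number of minimal relations does not depend on $\K$. This is sharp in
two ways: it fails for $\RR$-trivial monoids, and for $\JJ$-trivial
monoids it fails in the next homological degree.

Our second goal concerns the radical filtration.
In~\cite[Problem~3.46]{DHST} it is asked whether the main theorem
extends to all the layers $\rad^k/\rad^{k+1}$, by means of a statistic
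on $M$. Benson and Lim~\cite{BL} left open a related question for
$\RR$-trivial monoids, namely when the integral forms of these layers
are torsion-free. We give a counting rule for the layer $k=2$
(Theorem~\ref{theorem.layer2}), and show that the torsion of the layers
$k\geq3$ is subject to no restriction at all
(Theorem~\ref{theorem.torsion}). Thus no statistic independent of the
field exists in general. Even over a fixed field, there is none that
respects isomorphisms of monoids. We do not decide whether such a
statistic exists for the $0$-Hecke monoids themselves.

Section~\ref{sec.background} fixes notation. In
Section~\ref{sec.relations} we introduce the factorization categories,
relate them to $\Ext$ groups, single out a canonical decomposition of
the identity, and prove the presentation. We end that section with an
algorithm for the quiver which is linear in the size of the Cayley
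graph. Section~\ref{sec.radical} treats the radical filtration. Finally,
Section~\ref{sec.OR} gives a product formula for orthogonal idempotents
in the algebra of order preserving regressive functions on any finite
poset. For meet semi-lattices this proves~\cite[Conjecture~4.23]{DHST},
in the stronger form suggested there.

\section{Background and notation}
\label{sec.background}

Throughout, $M$ is a finite $\JJ$-trivial monoid and $E$ is its set of
idempotents. We write $x\leq y$ if $x\in MyM$, and $x^\omega$ for the
idempotent power of $x$. Unless stated otherwise, $\K$ is a commutative
ring, $A=\K M$, and modules are right modules. We use the following
facts from~\cite[Sections~3.1 and~3.4]{DHST}.

For $e\in E$ and $m\in M$, the conditions $e\leq m$, $em=e$ and $me=e$
are equivalent. Set $\chi_e(m)=1$ if they hold and $\chi_e(m)=0$
otherwise. The map $\chi_e$ is multiplicative, and defines a (left or
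right) module $S_e$ of rank one. The poset $E$ is a lattice, with meet
$e\wedge f=(ef)^\omega$.

The ideal $\rr=\bigcap_{e}\ker\chi_e$ has basis
$(m-m^\omega)_{m\notin E}$, and satisfies $\rr^{|M|}=0$ and
$A/\rr\cong\K^E$. Over a field it is the radical, and the $S_e$ are the
simple modules. (The statements over $\ZZ$ follow from those over
$\mathbb Q$, since the matrix $(\chi_e(f))_{e,f\in E}$ is unitriangular.
The general case follows by base change.) As $\rr$ is nilpotent, there
are orthogonal idempotents $(\eta_e)_{e\in E}$ with sum $1$ and
$\chi_f(\eta_e)=\delta_{e,f}$. We call such a family a
\emph{decomposition of the identity}.

For $x\in M$ there is a smallest idempotent $\lfix(x)$ fixing $x$ on the
left, and a smallest idempotent $\rfix(x)$ fixing $x$ on the right. Both
equal $x$ if $x$ is idempotent. One has $\lfix(xm)\leq\lfix(x)$ and
$\rfix(mx)\leq\rfix(x)$. Set
\[
  C_{e,f}=\{x\in M\mid \lfix(x)=e,\ \rfix(x)=f\}.
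\]
An element $x\in C_{e,f}$ is \emph{c-irreducible} if $x=uv$ implies
$eu=e$ or $vf=f$.

\begin{theorem}[{\cite[Theorems~3.20 and~3.35]{DHST}}]
\label{theorem.dhst}
Let $\K$ be a field. Then $\dim\eta_eA\eta_f=|C_{e,f}|$. The quiver $Q$
of $A$ has vertex set $E$, and one arrow $\alpha_x$ from $e$ to $f$ for
each non-idempotent c-irreducible $x\in C_{e,f}$.
\end{theorem}

Paths of $Q$ are composed from left to right, and $\varepsilon_e$ is the
empty path at $e$. We write $\KQ$ for the completed path algebra, which
consists of all formal linear combinations of paths, and $F$ for its
arrow ideal.

\section{Quiver and relations of $\JJ$-trivial monoids}
\label{sec.relations}

The main result of this section is Theorem~\ref{theorem.presentation}.
Its proof has two ingredients: a small complex computing the $\Ext$
groups (Section~\ref{ss.ext}) and a normalization of the idempotents
$\eta_e$ (Section~\ref{ss.idempotents}).

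\subsection{Factorization categories}

For $e,f\in E$, set
\[
  X_e=eM\setminus\{e\},\qquad Y_f=Mf\setminus\{f\},\qquad
  \Omega_{e,f}=X_e\cap Y_f=eMf\setminus\{e,f\}.
\]
The set $X_e$ consists of the elements of $eM$ on which $\chi_e$
vanishes, so it is a right ideal (possibly empty). Likewise $Y_f$ is a
left ideal. Hence $X_eY_f\subseteq\Omega_{e,f}$.

\begin{definition}
Let $x\in\Omega_{e,f}$. The \emph{factorization category}
$\Fact(e,x,f)$ has as objects the pairs $(u,v)\in X_e\times Y_f$ with
$uv=x$. It has one morphism
\[
  (u,mv)\longrightarrow(um,v)
\]
for each $(u,m,v)\in X_e\times M\times Y_f$ with $umv=x$. Morphisms are
composed by multiplying their middle entries. We write $c(e,x,f)$ for
the number of connected components of this category.
\end{definition}

\begin{lemma}
\label{lemma.arrows}
The triples with $c(e,x,f)=0$ are exactly those for which $\alpha_x$ is
an arrow of $Q$ from $e$ to $f$.
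\end{lemma}
\begin{proof}
Let $x\in\Omega_{e,f}$. If $\lfix(x)\neq e$, then $(\lfix(x),x)$ is an
object of $\Fact(e,x,f)$, and similarly on the right. So we need only
consider $x\in C_{e,f}$. Such an $x$ lies in $\Omega_{e,f}$ if and only
if it is not idempotent. A factorization $x=uv$ with $eu\neq e$ and
$vf\neq f$ yields the object $(eu,vf)$, and every object is a
factorization of this kind.
\end{proof}

\subsection{Ext groups}
\label{ss.ext}

Descriptions of $\Ext$ groups by spaces of factorizations are known for
affine monoids~\cite{LS}, incidence algebras~\cite{Cibils,IZ} and graded
category algebras~\cite{FL}. Topological methods for finite monoids were
developed in~\cite{MSS,SteinbergTop}. The next statement follows the
same pattern. By convention, the reduced (co)homology of the empty
category is $\K$, in degree $-1$.

\begin{proposition}
\label{proposition.ext}
For $e,f\in E$ and $n\geq1$,
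\[
  \Ext^n_A(S_e,S_f)\cong\bigoplus_{x\in\Omega_{e,f}}
  \widetilde H^{n-2}\big(\Fact(e,x,f);\K\big).
\]
\end{proposition}

Let $P$ be the bar resolution of $S_e$, with $P_n=\K[M^n\times M]$, and
let $B=P\otimes_AS_f$. Thus $B_n=\K[M^n]$, with differential
\begin{multline*}
  d(m_1,\dots,m_n)=\chi_e(m_1)(m_2,\dots,m_n)
  +\sum_{i=1}^{n-1}(-1)^i(m_1,\dots,m_im_{i+1},\dots,m_n)\\
  +(-1)^n\chi_f(m_n)(m_1,\dots,m_{n-1}).
\end{multline*}
The $\K$-dual of $B$ computes $\Ext_A(S_e,S_f)$. Define a subcomplex
$B^\circ$ by
\[
  B^\circ_1=\K\Omega_{e,f},\qquad
  B^\circ_n=\K[X_e\times M^{n-2}\times Y_f]\quad(n\geq2),
\]
with $B^\circ_0=\K$ if $e=f$ and $B^\circ_0=0$ otherwise. The first and
last terms of $d$ vanish on $B^\circ$.

\begin{lemma}
\label{lemma.small}
The inclusion $B^\circ\subseteq B$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
The kernel of $eA\to S_e$ is $\K X_e$. Splicing with the bar resolution
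of $\K X_e$ gives a projective resolution $P'$ of $S_e$, with $P'_0=eA$
and $P'_n=\K[X_e\times M^{n-1}\times M]$ for $n\geq1$. Up to the sign of
its differential, it is a subcomplex of $P$. The inclusion lifts the
identity of $S_e$, so it is a homotopy equivalence. Hence $B$ is
equivalent to its subcomplex $B'=P'\otimes_AS_f$, which has
$B'_0=\chi_f(e)\K$ and $B'_n=\K[X_e\times M^{n-1}]$.

Up to shift and sign, $B'/B'_0$ is the tensor product of $\K X_e$ with
the bar resolution of the left module $S_f$. Apply the mirror argument
to that resolution. It shows that $B'$ is quasi-isomorphic to its
subcomplex $B''$ with
\[
  B''_0=B'_0,\qquad B''_1=\K[X_e\cap Mf],\qquad
  B''_n=B^\circ_n\quad(n\geq2).
\]
Now $B''=B^\circ$ unless $f<e$. If $f<e$, then $B''/B^\circ$ has a basis
formed by $(f)$ and the empty tuple $()$. It is acyclic, as $d(f)=-()$.
Finally, a quasi-isomorphism between bounded below complexes of free
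modules is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition.ext}]
The differential of $B^\circ$ vanishes on $B^\circ_1$ and preserves the
product of the entries of a tuple. A tuple $(u,m_1,\dots,m_j,v)$ with
product $x$ is the same as a $j$-simplex of the nerve of
$\Fact(e,x,f)$. So the tuples with product $x$, including $(x)$, span
the augmented chain complex of this nerve, shifted by two and with the
opposite differential. Conclude by Lemma~\ref{lemma.small}.
\end{proof}

From now on we choose a \emph{representative} object in each component
of each $\Fact(e,x,f)$. If $c(e,x,f)>0$, we call one of these
representatives the \emph{base factorization} of $(e,x,f)$. The proof
above gives explicit cycles in low degree.

\begin{corollary}
\label{corollary.cycles}
The cycles $(x)$, for the arrows $\alpha_x$ from $e$ to $f$, form a
basis of $H_1(B)$. The cycles $(u,v)-(u_0,v_0)$ form a basis of
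$H_2(B)$, where $x$ runs through $X_eY_f$, the pair $(u_0,v_0)$ is the
base factorization of $(e,x,f)$, and $(u,v)$ runs through the other
representatives.
\end{corollary}

\subsection{A canonical decomposition of the identity}
\label{ss.idempotents}

The idempotents of~\cite{DHST} are constructed from an enumeration of
$E$. Those below involve no choice. By uniqueness, they have integer
coefficients and are permuted by the automorphisms of $M$.

\begin{proposition}
\label{proposition.canonical}
There is a unique decomposition of the identity such that
\begin{equation}
\label{equation.gauge}
  \eta_e\,e\,\eta_f=0\quad\text{if }f\not\leq e,
  \qquad\qquad
  \eta_e\,f\,\eta_f=0\quad\text{if }f<e.
\end{equation}
\end{proposition}
\begin{proof}
For $e\neq f$, let $w_{e,f}=f$ if $f<e$, and $w_{e,f}=e$ otherwise. In
both cases $\sigma_{e,f}=\chi_e(w_{e,f})-\chi_f(w_{e,f})$ equals $\pm1$.
Let $(\eta_e)$ be a decomposition, let $a\in\rr^k$ with $k\geq1$, and
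set $\eta'_e=(1+a)\eta_e(1+a)^{-1}$. Modulo $\rr^{k+1}$ we have
$(1+a)^{-1}w(1+a)\equiv w+wa-aw$ for every $w\in M$. So, provided that
$\eta_ew_{e,f}\eta_f\in\rr^k$,
\begin{equation}
\label{equation.conjugate}
  \eta'_ew_{e,f}\eta'_f\equiv
  \eta_ew_{e,f}\eta_f+\sigma_{e,f}\,\eta_ea\eta_f\pmod{\rr^{k+1}}.
\end{equation}

Every decomposition satisfies~\eqref{equation.gauge} modulo $\rr$. If
$(\eta_e)$ satisfies it modulo $\rr^k$, then the choice
$a=-\sum_{e\neq f}\sigma_{e,f}\,\eta_ew_{e,f}\eta_f$ gives a
decomposition satisfying it modulo $\rr^{k+1}$. Existence follows by
nilpotency.

Suppose that $(\eta_e)$ and $(\eta'_e)$ both
satisfy~\eqref{equation.gauge} and agree modulo $\rr^k$, as they do for
$k=1$. Define $a$ by $1+a=\sum_e\eta'_e\eta_e$. Then $a\in\rr^k$ and
$\eta'_e(1+a)=(1+a)\eta_e$. By~\eqref{equation.conjugate},
$\eta_ea\eta_f\in\rr^{k+1}$ for $e\neq f$. Thus $a$ commutes with every
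$\eta_e$ modulo $\rr^{k+1}$, and the two decompositions agree modulo
$\rr^{k+1}$. This proves uniqueness.
\end{proof}

\subsection{The presentation}

We define elements $\br{m}_{e,f}\in\varepsilon_eF\varepsilon_f$ for
$m\in M$ and $e,f\in E$. Write
\[
  \br{u|v}_{e,f}=\sum_{g\in E}\br{u}_{e,g}\br{v}_{g,f},
\]
and require that
\begin{equation}
\label{equation.recursion}
  \br{m}_{e,f}=
  \begin{cases}
    \alpha_m & \text{if $m\in\Omega_{e,f}$, $c(e,m,f)=0$,}\\
    \br{u_0|v_0}_{e,f} & \text{if $m\in\Omega_{e,f}$, $c(e,m,f)>0$,}\\
    0 & \text{if $m=f<e$,}\\
    \br{mf}_{e,f}-\br{m|f}_{e,f} & \text{if $m\in X_e\setminus Mf$,}\\
    -\chi_f(e)\br{e|e}_{e,f} & \text{if $m=e$,}\\
    \br{em}_{e,f}-\chi_f(m)\br{e}_{e,f}-\br{e|m}_{e,f}
      & \text{if $m\notin eM$,}
  \end{cases}
\end{equation}
where $(u_0,v_0)$ is the base factorization of $(e,m,f)$. The six cases
partition $M$. In each line, the linear terms on the right are given by
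earlier lines. The paths of length $k$ in $\br{u|v}_{e,f}$ only involve
shorter paths in the two factors. Hence~\eqref{equation.recursion} has a
unique solution, computed by induction on the length of paths, and its
coefficients are integers.

\begin{definition}
Let $\Rel(M)$ be the family of elements
\[
  \br{u|v}_{e,f}-\br{u_0|v_0}_{e,f},
\]
where $e,f\in E$ and $x\in X_eY_f$, the pair $(u_0,v_0)$ is the base
factorization of $(e,x,f)$, and $(u,v)$ runs through the other
representatives in $\Fact(e,x,f)$.
\end{definition}

\begin{theorem}
\label{theorem.presentation}
Let $M$ be a finite $\JJ$-trivial monoid and $\K$ a commutative ring.
Let $I$ be the closure in $\KQ$ of the ideal generated by $\Rel(M)$.
\begin{enumerate}[(a)]
\item The map
\begin{equation}
\label{equation.lift}
  m\longmapsto\sum_{e\in E}\chi_e(m)\varepsilon_e
  +\sum_{e,f\in E}\br{m}_{e,f}
\end{equation}
induces an isomorphism of algebras $\K M\to\KQ/I$.
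\item One has $F^{|M|}\subseteq I\subseteq F^2$, and $\Rel(M)$ is a
$\K$-basis of $I/(FI+IF)$.
\end{enumerate}
In particular $\Rel(M)$ is a minimal system of relations, and the number
of minimal relations from $e$ to $f$ is
\[
  \sum_{x\in X_eY_f}\big(c(e,x,f)-1\big),
\]
independently of $\K$.
\end{theorem}

The completion is only a convenience. By~(b), $\K M$ is also the
quotient of the ordinary path algebra by the paths of length $|M|$ and
the relations truncated below that length.

Two standard ideas enter the proof. Fixing a normalization and solving
the multiplicativity equations order by order is the usual method of
deformation theory; see e.g.~\cite{Laudal}. The link between
$I/(FI+IF)$ and homological degree two is classical over a
field~\cite{Bongartz}. We rederive it, since we need it on explicit
cycles and over any ring.

\begin{proof}[Proof of Theorem~\ref{theorem.presentation}]
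Let $(\eta_e)$ be as in Proposition~\ref{proposition.canonical}. For
$m\in M$, set
\[
  \overline m=m-\sum_g\chi_g(m)\eta_g\in\rr,
  \qquad [m]_{e,f}=\eta_e\overline m\eta_f.
\]
Since $\rr$ is nilpotent, there is an algebra morphism
$\Phi\colon\KQ\to A$ with $\Phi(\varepsilon_e)=\eta_e$ and
$\Phi(\alpha_x)=[x]_{e,f}$ for each arrow $\alpha_x$ from $e$ to $f$.
Its kernel $I'$ satisfies $F^{|M|}\subseteq I'\subseteq F$.

\emph{Step 1: $\Phi$ sends the right hand side
of~\eqref{equation.lift} to $m$.}
Expanding a product $uv$ gives
\begin{equation}
\label{equation.product}
  [uv]_{e,f}=\chi_e(u)[v]_{e,f}+\chi_f(v)[u]_{e,f}
  +\sum_g[u]_{e,g}[v]_{g,f}.
\end{equation}
We check that the $[m]_{e,f}$ satisfy the image
of~\eqref{equation.recursion} under $\Phi$. The first line is the
definition of $\Phi$. The second, fourth and sixth lines
are~\eqref{equation.product} for the pairs $(u_0,v_0)$, $(m,f)$ and
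$(e,m)$ respectively. The fifth line with $f\leq e$
is~\eqref{equation.product} for the pair $(e,e)$. The third line, and
the fifth line with $f\not\leq e$, are~\eqref{equation.gauge}.

Two solutions of this system in $\rr$ which agree modulo $\rr^k$ agree
modulo $\rr^{k+1}$, as one sees by going through the lines in order.
Hence $\Phi(\br{m}_{e,f})=[m]_{e,f}$, which proves the claim. In
particular $\Phi$ is onto, and $\rr\cong F/I'$.

\emph{Step 2: $I'\subseteq F^2$.}
Let $R=\bigoplus_g\K\eta_g$, so that $A=R\oplus\rr$. The normalized bar
resolution of $S_e$ relative to $R$ has terms
$S_e\otimes_R(A/R)^{\otimes_Rn}\otimes_RA$. These are projective over
$A$, because each $\eta_g\rr\eta_h$ is projective over $\K$. The natural
map from $P$ onto this resolution is therefore a homotopy equivalence.
Tensoring with $S_f$ and identifying $A/R$ with $\rr$, we get a homotopy
equivalence
\[
  B\longrightarrow\overline B,\qquad
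  (m_1,\dots,m_n)\longmapsto
  \eta_e\overline m_1\otimes\dots\otimes\overline m_n\eta_f.
\]
Here $\overline B_n=\eta_e\rr^{\otimes_Rn}\eta_f$, and the differential
is the alternating sum of the products of adjacent factors. Thus
\[
  H_1(\overline B)=\eta_e(\rr/\rr^2)\eta_f,\qquad
  H_2(\overline B)=\eta_e\ker(\rr\otimes_A\rr\to\rr)\,\eta_f.
\]
By Corollary~\ref{corollary.cycles}, the $\Phi(\alpha_x)$ form a basis
of $\rr/\rr^2$. Hence $I'\subseteq F^2$.

\emph{Step 3: $\Rel(M)$ is a basis of $I'/(FI'+I'F)$.}
The left $\KQ$-module $F=\bigoplus_x\KQ\alpha_x$ is projective, so
multiplication identifies $F\otimes_{\KQ}F$ with $F^2$. Consequently
\[
  \rr\otimes_A\rr\cong F^2/(FI'+I'F),\qquad
  \ker(\rr\otimes_A\rr\to\rr)\cong I'/(FI'+I'F).
\]
The image of $(u,v)\in B_2$ in $\overline B_2$ is
$\sum_g[u]_{e,g}\otimes[v]_{g,f}$. By Step~1, it corresponds to the
class of $\br{u|v}_{e,f}$. So the basis of $H_2(B)$ given by
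Corollary~\ref{corollary.cycles} is carried to the classes of the
members of $\Rel(M)$ going from $e$ to $f$. In particular these lie in
$I'$, and the claim follows by summing over $e$ and $f$.

\emph{Step 4: $I'=I$.}
By Step~3, $I'=(\Rel(M))+FI'+I'F$. Substituting this equation into
itself repeatedly gives $I'=(\Rel(M))+F^k$ for all $k\geq|M|$. The
intersection of these ideals over $k$ is $I$.
\end{proof}

\begin{corollary}
Let $\K$ be a field. Then $\K M$ is hereditary if and only if
$c(e,x,f)\leq1$ for all triples. In that case $\ZZ M\cong\ZZ Q$.
\end{corollary}
\begin{proof}
If some $c(e,x,f)>1$, then $\Ext^2\neq0$ by
Proposition~\ref{proposition.ext}. Otherwise $\Rel(M)$ is empty, so
$F^{|M|}=0$ and $\K M\cong\K Q$ over every ring $\K$.
\end{proof}

\begin{example}
The $0$-Hecke monoid of $\mathfrak S_3$ is $\{1,p,q,pq,qp,w\}$, where
$p$ and $q$ are idempotent and $w=pqp=qpq$. Its arrows are
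$\alpha=\alpha_{pq}$ and $\beta=\alpha_{qp}$. The category
$\Fact(p,w,p)$ has the four objects $\{pq,w\}\times\{qp,w\}$. The object
$(pq,qp)$ is isolated and the other three are connected. Take $(w,w)$ as
base factorization of $w$ throughout. Then~\eqref{equation.recursion}
gives $\br{w}_{e,f}=0$ and $\br{p}_{p,f}=0$ for all $e,f$, and
$\br{qp}_{p,p}=0$. The relation attached to $(p,w,p)$ is therefore
$\br{pq|qp}_{p,p}=\alpha\beta$. By symmetry, $(q,w,q)$ gives
$\beta\alpha$.
\end{example}

\begin{remark}
Independence of the field stops at $\Ext^2$. For the incidence algebra
of a poset and $x<y$, the group $\Ext^n(S_x,S_y)$ is the reduced
cohomology in degree $n-2$ of the open interval from $x$ to
$y$~\cite{Cibils,IZ}. Incidence algebras are direct factors of algebras
of $\JJ$-trivial monoids~\cite[Section~3.7]{DHST}. An interval
triangulating the real projective plane thus gives an $\Ext^3$ which is
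nonzero exactly in characteristic~$2$. (So the equality of dimensions in
all degrees for $\RR$-trivial monoids, asserted by Theorems~2.3 and~12.2
of the arXiv version of~\cite{BL}, cannot hold as stated. We do not use
it.)

The hypothesis on $M$ cannot be relaxed to $\RR$-triviality either. For
free partially commutative left regular bands, the first cohomology of
any clique complex occurs as an $\Ext^2$ between simple
modules~\cite{MSS}. The number of minimal relations then depends on the
field.
\end{remark}

\subsection{Complexity}

We use the cost model of~\cite[Section~3.8]{DHST}, in which a product in
the monoid takes time $O(1)$. The bound given there for the quiver is
$O(n^2)$.

\begin{proposition}
If $M$ has $n$ elements and is given by a set $G$ of $m$ generators,
then its quiver can be computed in time $O(nm)$.
\end{proposition}
\begin{proof}
By~\cite[Section~3.8]{DHST}, the right Cayley graph, a linear extension
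of $\leq$, and the maps $\lfix$ and $\rfix$ are obtained in time
$O(nm)$. The table of $x\mapsto x^\omega$ takes time $O(n)$: use
$x^\omega=(x^2)^\omega$ in increasing order.

Let $x\in C_{e,f}$ be non-idempotent, and set
\[
  G(x)=\{s\in G\mid x\in X_esM\},\qquad
  \tau(x)=\bigwedge_{s\in G(x)}s^\omega .
\]
If $x=usw$ with $u\in X_e$ and $\chi_f(s)=0$, then
$x=u(swf)\in X_eY_f$. Conversely, if $x=uv$ with $u\in X_e$ and
$v\in Y_f$, then any word for $v$ contains a letter $s$ with
$\chi_f(s)=0$, and $s\in G(x)$. By Lemma~\ref{lemma.arrows}, $x$ labels
an arrow if and only if $f\leq\tau(x)$.

Call an edge $(y,s)$ of the Cayley graph with $ys=x$ \emph{inner} if
$y\in X_e$. This happens exactly when $y$ is non-idempotent and
$\lfix(y)=\lfix(x)$. The set $G(x)$ is the union, over the inner edges
$(y,s)$ ending at $x$, of $\{s\}$ and, when $y\neq x$, of $G(y)$.
Indeed, if $x=usw$ with $u\in X_e$ and $us\neq x$, it suffices to
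consider the edge by which a path from $us$ first reaches $x$; the other
inclusion is clear. Hence $\tau$ can be computed in decreasing order,
with at most two meets per edge. Each meet $g\wedge h=(gh)^\omega$ takes
time $O(1)$.
\end{proof}

\section{The radical filtration}
\label{sec.radical}

In this section $A=\ZZ M$ and $\rr\subseteq\ZZ M$. For every field $\K$,
\begin{equation}
\label{equation.basechange}
  \K M/\rad^k\K M\cong\K\otimes(\ZZ M/\rr^k).
\end{equation}
Problem~3.46 of~\cite{DHST} asks for a statistic $\rho$ on $M$ such
that, for all $e,f,k$,
\begin{equation}
\label{equation.problem}
  \dim\eta_e\big(\rad^k\K M/\rad^{k+1}\K M\big)\eta_f
  =|\{x\in C_{e,f}\mid \rho(x)=k\}|.
\end{equation}
Theorem~\ref{theorem.dhst} gives the left hand side for $k\leq1$, as
well as its sum over $k$. We show that exactly one more layer is
independent of the field.

\subsection{The second layer}

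Let $\approx$ be the equivalence relation on $X_eY_f$ generated by
\[
  umv\approx um^\omega v\qquad(u\in X_e,\ m\in M,\ v\in Y_f).
\]

\begin{theorem}
\label{theorem.layer2}
The group $\ZZ M/\rr^k$ is free for $k\leq3$. Over every field, the
dimension of $\eta_e(\rad^2\K M/\rad^3\K M)\eta_f$ is the number of
$\approx$-classes of $X_eY_f$ which are contained in $C_{e,f}$.
\end{theorem}

This will follow from a description of all the powers of $\rr$. We view
$\ZZ C_{e,f}$ as the quotient of $\ZZ[eMf]$ in which the elements
outside $C_{e,f}$ are set to zero.

\begin{lemma}
\label{lemma.powers}
There is an isomorphism $\eta_eA\eta_f\to\ZZ C_{e,f}$ which, for each
$k\geq2$, maps $\eta_e\rr^k\eta_f$ onto the span of the images of
\[
  u(m_1-m_1^\omega)\cdots(m_{k-2}-m_{k-2}^\omega)v
  \qquad(u\in X_e,\ m_i\in M,\ v\in Y_f).
\]
\end{lemma}
\begin{proof}
We first check that the model of the projective modules
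in~\cite[Theorem~3.23]{DHST} is valid over $\ZZ$. Let $V_e$ be the
quotient of $eA$ by the span of the right ideal
$\{x\in eM\mid\lfix(x)<e\}$. For $u\in X_e$, the idempotent $u^\omega$
lies in this ideal, so that $u=e(u-u^\omega)$ in $V_e$. Hence $V_e\rr$
is the image of $\ZZ X_e$, and $V_e/V_e\rr=S_e$. As $\rr$ is nilpotent,
the map $\eta_eA\to V_e$, $a\mapsto ea$, is onto. The ranks on both
sides add up to $|M|$ as $e$ varies, so all these maps are isomorphisms.

Let $V'_f\cong A\eta_f$ be the analogous left module. Then
\[
  \eta_eA\eta_f\cong\eta_eA\otimes_AA\eta_f
  \cong V_e\otimes_AV'_f\cong\ZZ C_{e,f}.
\]
Under this isomorphism,
$\eta_e\rr^k\eta_f=(\eta_e\rr)\rr^{k-2}(\rr\eta_f)$ corresponds to the
image of $(\ZZ X_e)\rr^{k-2}(\ZZ Y_f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.layer2}]
By Lemma~\ref{lemma.powers}, $\eta_e(A/\rr^2)\eta_f$ is free on
$C_{e,f}\setminus X_eY_f$. Likewise, $\eta_e(A/\rr^3)\eta_f$ is obtained
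from $\ZZ[eMf]$ by identifying $\approx$-equivalent elements and setting
the elements outside $C_{e,f}$ to zero. So it is free on
$C_{e,f}\setminus X_eY_f$ together with the $\approx$-classes contained
in $C_{e,f}$. Conclude by~\eqref{equation.basechange}.
\end{proof}

\subsection{The higher layers}

\begin{theorem}
\label{theorem.torsion}
Let $(T_k)_{k\geq0}$ be finite abelian groups, almost all trivial. The
following are equivalent:
\begin{enumerate}[(a)]
\item there is a finite $\JJ$-trivial monoid such that, for all $k$, the
torsion subgroup of $\rr^k/\rr^{k+1}$ is isomorphic to $T_k$;
\item there is such a monoid which is generated by idempotents;
\item the groups $T_0$, $T_1$ and $T_2$ are trivial.
\end{enumerate}
\end{theorem}

We start with a general construction. Let $N$ be a finite $\JJ$-trivial
monoid, and let $\nn\subseteq\ZZ N$ be its ideal $\rr$, with
$\nn^0=\ZZ N$. Let $T$ be a finite set, and let
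$\lambda\colon\ZZ N\to\ZZ T$ be a linear map such that
$T\subseteq\lambda(N)\subseteq T\cup\{0\}$. Consider the ring
\[
  \Lambda=\begin{pmatrix}
    \ZZ&\ZZ N&\ZZ T\\ 0&\ZZ N&\ZZ N\\ 0&0&\ZZ
  \end{pmatrix},
\]
in which the product of a $(1,2)$ entry $a$ by a $(2,3)$ entry $b$ is
$\lambda(ab)$. Place $N$ in position $(2,2)$ and $T$ in position
$(1,3)$, and consider the idempotents
\[
  e=\begin{pmatrix}1&1_N&0\\0&0&0\\0&0&0\end{pmatrix},\qquad
  f=\begin{pmatrix}0&0&0\\0&0&1_N\\0&0&1\end{pmatrix}.
\]
The sets $eN$ and $Nf$ are copies of $N$ in positions $(1,2)$ and
$(2,3)$. For $n\in N$ we have $enf=\lambda(n)$, $ef=\lambda(1_N)$ and
$ne=fn=fe=0$. Hence
\[
  \{e,f\}\cup N\cup eN\cup Nf\cup T\cup\{0\}
\]
is a semigroup, whose nonzero elements form a basis of $\Lambda$. Let
$M(N,\lambda)$ be the monoid obtained by adjoining a new identity to it.

\begin{lemma}
\label{lemma.construction}
The monoid $M=M(N,\lambda)$ is $\JJ$-trivial, and it is generated by
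idempotents if $N$ is. There is an isomorphism
$\ZZ M\cong\ZZ\times\ZZ\times\Lambda$ under which, for $k\geq2$,
\[
  \rr=\begin{pmatrix}
    0&\ZZ N&\ZZ T\\0&\nn&\ZZ N\\0&0&0\end{pmatrix},\qquad
  \rr^k=\begin{pmatrix}
    0&\nn^{k-1}&\lambda(\nn^{k-2})\\0&\nn^k&\nn^{k-1}\\0&0&0
  \end{pmatrix}.
\]
\end{lemma}
\begin{proof}
Order $M$ in five tiers,
\[
  \{1\}\ >\ \{e,f\}\cup N\ >\ eN\cup Nf\ >\ T\ >\ \{0\},
\]
with the order of $N$ inside each of $N$, $eN$ and $Nf$, and no other
comparison within a tier. Every product lies below both of its factors,
so $M$ is $\JJ$-trivial. It is generated by $e$, $f$ and $N$.

The isomorphism sends $1$ to the identity and $m\neq1$ to $(0,1,m)$. The
first displayed ideal is nilpotent, and the quotient by it is a product
of copies of $\ZZ$. So it is the largest nilpotent ideal, which is
$\rr$. Its powers follow by matrix multiplication.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.torsion}]
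Clearly (b) implies (a), and (a) implies (c) by
Theorem~\ref{theorem.layer2}. Assume (c). Given two monoids $M$ and
$M'$, make their disjoint union a monoid by $mm'=m'm=m'$ for $m\in M$
and $m'\in M'$. Its ring is $\ZZ M\times\ZZ M'$. The construction
preserves $\JJ$-triviality and generation by idempotents. So it suffices
to obtain one finite abelian group $T$, written multiplicatively, as the
torsion of one layer $k=r+2$ with $r\geq1$, all other layers being free.

Let $U$ be the monoid formed by an identity, a zero $\theta$, and the
intervals $[i,j]$ for $0\leq i\leq j\leq r$, with
\[
  [i,j]\,[i',j']=\begin{cases}
    [i,j']&\text{if $i'\in\{j,j+1\}$,}\\
    \theta&\text{otherwise.}\end{cases}
\]
It is $\JJ$-trivial and generated by the idempotents $[i,i]$. Let
$\bb\subseteq\ZZ U$ be its ideal $\rr$. For $d\geq1$, the ideal $\bb^d$
has as basis the elements $[i,j]-\theta$ with $j-i\geq d$.

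Let $L$ be the lattice formed by the antichain $T^3$ together with a top
and a bottom element, viewed as a monoid under meet. Take
$N=L\times U\times U$, which is generated by idempotents. Then
\begin{equation}
\label{equation.tensor}
  \nn^d=\sum_{i+j=d}\ZZ L\otimes\bb^i\otimes\bb^j .
\end{equation}
All these ideals are spanned by subsets of a single basis of $\ZZ N$, so
the groups $\nn^d/\nn^{d+1}$ are free.

For $m\in U$, let $\delta(m)=1$ if $m=[0,r]$ and $\delta(m)=0$
otherwise. Define
\[
  \lambda\big((t,g,h),m,m'\big)=t\,g^{\delta(m)}h^{\delta(m')}
  \qquad(t,g,h\in T),
\]
and let $\lambda$ vanish when the first coordinate is the top or the
bottom of $L$. For fixed $g$, consider the linear map $\ZZ U\to\ZZ T$
given by $m\mapsto g^{\delta(m)}$. It sends $\bb^i$ onto $\ZZ(g-1)$ for
$1\leq i\leq r$, and onto $0$ for $i>r$. Let $\aug$ be the augmentation
ideal of the group ring $\ZZ T$. By~\eqref{equation.tensor},
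\begin{equation}
\label{equation.lambda}
  \lambda(\nn^d)=\begin{cases}
    \ZZ T&\text{if $d=0$,}\\
    \aug&\text{if $1\leq d\leq r$,}\\
    \aug^2&\text{if $r<d\leq2r$,}\\
    0&\text{if $d>2r$.}\end{cases}
\end{equation}
Now apply Lemma~\ref{lemma.construction}. Every entry of every layer of
$\ZZ M(N,\lambda)$ is free, except the $(1,3)$ entry of the layer
$k=r+2$. That entry is $\aug/\aug^2\cong T$.
\end{proof}

\begin{corollary}
For every prime $p$, there is a finite $\JJ$-trivial monoid $M$,
generated by idempotents, with the following properties.
\begin{enumerate}[(a)]
\item No statistic satisfies~\eqref{equation.problem} both in
characteristic $p$ and in some other characteristic.
\item For any field, no statistic satisfying~\eqref{equation.problem} is
invariant under the automorphisms of $M$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take the monoid just constructed, with $r=1$ and $T$ cyclic of order
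$p$. The characters $\chi_e$ and $\chi_f$ read off the $(1,1)$ and
$(3,3)$ entries of $\Lambda$, and $C_{e,f}=T$. In
$\K T=\K[t]/(t^p-1)$, the ideal $(t-1)$ has dimension $p-1$. Its square
has dimension $p-2$ in characteristic $p$, and $p-1$ otherwise.
By~\eqref{equation.lambda},
\[
  \sum_k\dim\eta_e(\rad^k/\rad^{k+1})\eta_f\;q^k=
  \begin{cases}
    q^2+q^3+(p-2)q^4&\text{in characteristic $p$,}\\
    q^2+(p-1)q^4&\text{otherwise.}
  \end{cases}
\]
This proves (a).

The group $T$ acts by translation on itself and on the first coordinate
of $T^3$, and $\lambda$ is equivariant. So $T$ acts on $M$ by
automorphisms which fix $e$ and $f$ and permute $C_{e,f}$ transitively.
An invariant statistic is therefore constant on $C_{e,f}$. Neither
polynomial above is a monomial, which proves (b).
\end{proof}

In the terminology of~\cite{BL}, the algebra of this monoid over
$\ZZ_{(p)}$ does not satisfy Hypothesis~E, which requires all the
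quotients by powers of $\rr$ to be free.

\section{Orthogonal idempotents for order preserving regressive functions}
\label{sec.OR}

Let $P$ be a finite poset, and let $\OR(P)$ be the $\JJ$-trivial monoid
of order preserving maps $g\colon P\to P$ with $x.g\leq x$ for all $x$.
Maps act on the right. In this section we give a decomposition of the
identity of $\ZZ\OR(P)$ which needs no lifting step.

\subsection{The construction}

Label $P$ by $1,\dots,n$ along a linear extension, so that each
$[k]=\{1,\dots,k\}$ is an order ideal. Call $D\subseteq[k]$ \emph{valid
in $[k]$} if, for each $x\in[k]$, the set $\{d\in D\mid d\leq x\}$ has a
largest element. Let $s_{k,D}\in\OR(P)$ send each $x\in[k]$ to that
element and fix $P\setminus[k]$ pointwise. The idempotents of $\OR(P)$
are the $s_{n,D}$ for $D$ valid in $P$~\cite[Section~4.1]{DHST}. Let
$H(D)$ be the submonoid of maps fixing $D$ pointwise.

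Let $D$ be valid in $[k-1]$. Call $k$ \emph{free} for $D$ if
$\{d\in D\mid d<k\text{ in }P\}$ has a largest element $b$, and
\emph{forced} otherwise. The set $D\cup\{k\}$ is always valid in $[k]$,
while $D$ is valid in $[k]$ exactly when $k$ is free. In the free case,
choose an idempotent $y_{k,D}\in H(D)$ which moves $k$ and fixes
$P\setminus[k]$ pointwise. One choice is $s_{k,D}$. If $P$ is a meet
semi-lattice, another is the map $e_{k,b}$ of~\cite[Section~4.3]{DHST},
which sends $x$ to $x\wedge b$ if $x\leq k$ in $P$, and fixes $x$
otherwise.

Now let $D$ be valid in $P$, and write $D_k=D\cap[k]$. Set
\[
  z_k=\begin{cases}
    1&\text{if $k$ is forced for $D_{k-1}$,}\\
    y_{k,D_{k-1}}&\text{if $k$ is free and $k\notin D$,}\\
    1-y_{k,D_{k-1}}&\text{if $k$ is free and $k\in D$,}
  \end{cases}
  \qquad
  C_D=z_1\cdots z_n\,z_n\cdots z_1 .
\]
Let $Z_k$ be the product of the $z_j$ for $j\in D_k$, taken in
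increasing order of labels.

\begin{theorem}
\label{theorem.OR}
For every finite poset $P$, the elements $C_D$ are orthogonal
idempotents of $\ZZ\OR(P)$ with sum $1$, and they are primitive over
every field. Moreover, $C_D=Z_n\,s_{n,D}$.
\end{theorem}

With the choice $e_{k,b}$, these are the elements
of~\cite[Conjecture~4.23]{DHST}. (We read Cases~2 and~3 of the
definition there in accordance with the branching rule and the case of
chains given there: $b$ is computed from the shorter diagram, and the
factor $1-e_{k,b}$ goes with $k$ being in the image.) The conjecture
asserts that suitable powers of the $C_D$ are primitive orthogonal
idempotents. Theorem~\ref{theorem.OR} shows that no powers are needed.
The proof extends the one given in~\cite{DHST} for chains.

\subsection{Proof of orthogonality}

Let $D$ be valid in $[k]$, and let $s=s_{k,D}$. If $h\in H(D)$ and
$x\in[k]$, then $x.s\leq x.h\leq x$, so that $x.hs=x.s$. It follows that
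\begin{equation}
\label{equation.absorb}
  ghs=hs\qquad\text{if $g,h\in H(D)$ and $g$ fixes $P\setminus[k]$
  pointwise.}
\end{equation}

\begin{lemma}
\label{lemma.OR}
Let $D$ be valid in $P$, and write $s_k=s_{k,D_k}$.
\begin{enumerate}[(a)]
\item If $h\in\ZZ H(D_k)$, then
$z_1\cdots z_k\,h\,z_k\cdots z_1=Z_khs_k$.
\item If $g\in\OR(P)\setminus H(D_k)$, then $Z_kgs_k=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use induction on $k$, the case $k=0$ being trivial. Since
$z_khz_k$ lies in $\ZZ H(D_{k-1})$, the left hand side equals
$Z_{k-1}z_khz_ks_{k-1}$. If $k$ is forced, then $z_k=1$ and
$s_k=s_{k-1}$, and we are done.

If $k$ is free, let $y=y_{k,D_{k-1}}$ and $s'=s_{k,D_{k-1}}$. The maps
$s_{k-1}$ and $s'$ differ only at $k$, which is not in the image of $y$.
With~\eqref{equation.absorb}, this gives $ys_{k-1}=ys'=s'$ and
$yhs'=hs'$. If $k\notin D$, then $s_k=s'$ and $yhys_{k-1}=hs_k$. If
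$k\in D$, then $s_k=s_{k-1}$ and
\[
  (1-y)h(1-y)s_{k-1}=(1-y)hs_k-(1-y)hs'=(1-y)hs_k .
\]

(b) Let $j$ be the element of $D_k$ with smallest label that is moved by
$g$. Then $g\in H(D_{j-1})$, and $g$ maps $[j]$ into $[j-1]$. The
elements of $D_{j-1}$ below $j$ are those below $j.g$, so $j$ is free.
Let $y=y_{j,D_{j-1}}$ and $s'=s_{j,D_{j-1}}$.

Expanding the factors of $Z_k$ to the right of $z_j=1-y$ gives a linear
combination of maps $h\in H(D_j)$. So it suffices to show that
$yhgs_k=hgs_k$ for each such $h$. This is clear outside $[j]$. For
$x\in[j]$, both $x.yhg$ and $x.hg$ lie in $[j-1]$, where $s_k$ agrees
with $s'$. Since $yhg$ and $hg$ belong to $H(D_{j-1})$, both sides send
$x$ to $x.s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.OR}]
The formula for $C_D$ is Lemma~\ref{lemma.OR}(a) with $k=n$ and $h=1$.
An idempotent $y$ satisfies $y^2+(1-y)^2=1$. Summing successively over
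the choices at $n,n-1,\dots,1$ therefore gives $\sum_DC_D=1$.

Let $D\neq D'$, and let $k+1$ be the first label at which they differ.
By Lemma~\ref{lemma.OR}(a), $C_D=Z_khs_k$ and $C_{D'}=Z_kh's_k$, where
$h=z_{k+1}\cdots z_nz_n\cdots z_{k+1}$ and $h'$ is the same product for
$D'$. Both lie in $\ZZ H(D_k)$. Moreover $hh'=0$, since the two factors
which meet in the middle are $y_{k+1,D_k}$ and $1-y_{k+1,D_k}$, in some
order.

Expand the inner factor $Z_k$ in $C_DC_{D'}=Z_khs_kZ_kh's_k$. A product
of regressive maps fixes a point only if each factor does. So every term
of the inner $Z_k$ other than $1$ leads to maps outside $H(D_k)$, and
contributes zero by Lemma~\ref{lemma.OR}(b).
Using~\eqref{equation.absorb}, we get
\[
  C_DC_{D'}=Z_khs_kh's_k=Z_khh's_k=0 .
\]
As the $C_D$ have sum $1$, they are idempotent.

Finally, the character $\chi_{s_{n,D}}$ is the indicator function of
$H(D)$, so it takes the value $1$ on $C_D$. Over any field, the $C_D$
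are thus nonzero orthogonal idempotents, equal in number to the simple
modules. These modules are one-dimensional, so the $C_D$ are primitive.
\end{proof}

\end{document}
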